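\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Discrete spectrum for critical shell interactions]{Discrete spectrum of three-dimensional Dirac operators with critical shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirac operator in $\RR^3$ with a critical combination of electrostatic and Lorentz scalar $\delta$-interactions on a smooth closed surface other than a sphere. Such an interaction is known to create an interval of essential spectrum. We show that the eigenvalues near the ends of this interval are counted by a degenerate elliptic operator on the surface whose potential is the Gauss curvature. We deduce that the discrete spectrum is finite unless the surface carries an arc of maximal geodesic torsion. In particular it is finite for a generic surface, in contrast to the two-dimensional case. For positively curved surfaces, the absence of such arcs is necessary and sufficient for finiteness at all masses. The number of eigenvalues at distance more than $\lambda$ from the interval is always $O(\lambda^{-1/2})$. This order is attained, and we compute the leading coefficient for large masses.
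\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset\RR^3$ be a closed connected $C^\infty$ surface. It separates a bounded domain $\Omega_+$ from an unbounded one $\Omega_-$, and $\nu$ denotes the unit normal pointing into $\Omega_-$. For $m>0$ set
\[
D=-i\alpha\cdot\nabla+m\beta,\qquad
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},
\]
where $\sigma_j$ are the Pauli matrices. Given $\eta,\tau\in\RR$, the formal expression $D+(\eta+\tau\beta)\delta_\Sigma$ is realized by the following operator $H=H_{\eta,\tau}$ in $L^2(\RR^3,\CC^4)$. It acts as $D$ in $\Omega_\pm$, and its domain consists of the functions $u\in L^2$ with $Du\in L^2(\Omega_\pm)$ whose traces $u_\pm\in H^{-1/2}(\Sigma,\CC^4)$ satisfy
\begin{equation}\label{eq-tc}
i(\alpha\cdot\nu)(u_+-u_-)+\tfrac12(\eta+\tau\beta)(u_++u_-)=0 .
\end{equation}
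If $\eta^2-\tau^2\ne4$, the spectrum of $H$ in $(-m,m)$ consists of finitely many eigenvalues \cite{behl}. We are concerned with the \emph{critical} case
\[
\eta^2-\tau^2=4,
\]
in which \eqref{eq-tc} is not an elliptic transmission condition.

Some geometric notation is needed. Let $W=\dd\nu$ be the Weingarten map, $\kappa_1,\kappa_2$ its eigenvalues, and $K=\kappa_1\kappa_2$ the Gauss curvature. Put
\[
A:=\max_\Sigma|\kappa_1-\kappa_2|,\qquad
\Sigma_*:=\big\{x\in\Sigma:\ |\kappa_1(x)-\kappa_2(x)|=A\big\}.
\]
We always assume that $\Sigma$ is not a sphere, so that $A>0$. We identify tangent and cotangent vectors and write
\[
\xi^\perp:=\nu\times\xi,\qquad g(\xi):=\langle W\xi,\xi^\perp\rangle .
\]
If $t$ is the unit tangent of a curve on $\Sigma$, then $g(t)$ is its geodesic torsion up to sign, and $|g(t)|\le A/2$. An \emph{extremal arc} is a smooth arc of positive length along which $|g(t)|\equiv A/2$. Equivalently, it is an arc which lies in $\Sigma_*$ and makes the angle $\pi/4$ with the principal directions at each of its points.

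In the following statement, the self-adjointness is due to \cite{bh,obv} for $\tau=0$ and to \cite{ben} in general. The essential spectrum was found by Benhellal and Pankrashkin \cite[Theorem~1]{bp}.

\begin{prop}\label{prop1}
The operator $H$ is self-adjoint, and its essential spectrum is
\[
(-\infty,-m]\cup[z_-,z_+]\cup[m,+\infty),\qquad
z_\pm:=-\frac{\tau m}{\eta}\pm\frac{A}{2|\eta|}.
\]
\end{prop}

This leaves the question whether the remaining gaps $(-m,z_-)$ and $(z_+,m)$ contain finitely or infinitely many eigenvalues. To our knowledge, it has not been decided for any non-spherical surface. For $\lambda>0$, denote by $\cN_+(\lambda)$ and $\cN_-(\lambda)$ the numbers of eigenvalues of $H$ in $(z_++\lambda,m)$ and in $(-m,z_--\lambda)$ respectively, counted with multiplicity.

Our first result compares $\cN_\pm$ with a differential operator on $\Sigma$. Let $\Pi_\pm=\frac12(1\pm\sigma\cdot\nu)$, and let $E_\pm\subset\Sigma\times\CC^2$ be the ranges of these projections. They are line bundles, with the connections $\nabla=\Pi_\pm\dd$. For $w:\Sigma\to\CC^2$ we write $w_\pm=\Pi_\pm w$. The quadratic forms
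\[
q_\pm(\xi):=\tfrac A2|\xi|^2\mp g(\xi)
\]
are non-negative, and we extend them to complex vectors as Hermitian forms. For $\lambda\ge0$ and a continuous function $\phi:\Sigma\to\RR$ define
\[
h_{\lambda,\phi}(w):=\sum_\pm\int_\Sigma\Big(q_\pm(\nabla w_\pm)+\lambda|\nabla w_\pm|^2-\phi|w_\pm|^2\Big),
\qquad w\in H^1(\Sigma,\CC^2).
\]
The index $\ind h$ of a form $h$ is the supremum of the dimensions of the subspaces on which $h$ is negative definite.

\begin{theorem}\label{thm2}
For every $\eps>0$ there is $C_\eps>0$, depending only on $\Sigma$ and $\eps$, with the following property. Assume $z_+<m$ and set
\[
k:=\sqrt{m^2-z_+^2},\qquad \phi_\pm:=\frac{k^2K}{A}\pm(\eps k^2+C_\eps).
\]
Then, as $\lambda\to0+$,
\[
\ind h_{|\eta|\lambda,\phi_-}-O(1)\le\cN_+(\lambda)\le\ind h_{|\eta|\lambda,\phi_+}+O(1).
\]
If $z_->-m$, the same holds for $\cN_-$ with $k=\sqrt{m^2-z_-^2}$.
\end{theorem}

The proof occupies Sections~\ref{sec-red} and~\ref{sec-eff}. The model form is analyzed in Sections~\ref{sec-fin} and~\ref{sec-acc}, which leads to our two main results.

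\begin{theorem}\label{thm3}
If $\Sigma$ has no extremal arc, then the discrete spectrum of $H$ is finite for every $m>0$ and every critical pair $(\eta,\tau)$.
\end{theorem}

\begin{theorem}\label{thm4}
One always has $\cN_\pm(\lambda)=O(\lambda^{-1/2})$ as $\lambda\to0+$. Moreover, the following holds for fixed $\Sigma$, $\eta$ and $\tau$.
\begin{itemize}
\item[(a)] If $K<0$ on $\Sigma_*$, then the discrete spectrum is finite for all large $m$.
\item[(b)] If $K>0$ at some point of an extremal arc, then for all large $m$ the eigenvalues accumulate at both $z_-$ and $z_+$, and $\liminf_{\lambda\to0+}\cN_\pm(\lambda)/|\log\lambda|>0$.
\item[(c)] Let $c_0:=2\pi^{-1}|\eta|^{-5/2}A^{-3/2}$ and $K_+:=\max\{K,0\}$, and let $\Sigma_*^\circ$ be the interior of $\Sigma_*$. Then, as $m\to+\infty$,
\begin{align*}
\liminf_{\lambda\to0+}\sqrt\lambda\,\cN_\pm(\lambda)&\ge c_0m^2\int_{\Sigma_*^\circ}K_+-o(m^2),\\
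\limsup_{\lambda\to0+}\sqrt\lambda\,\cN_\pm(\lambda)&\le c_0m^2\int_{\Sigma_*}K_++o(m^2).
\end{align*}
\end{itemize}
\end{theorem}

Thus, on a surface with $K>0$, the discrete spectrum is finite for all masses if and only if there is no extremal arc. Theorem~\ref{thm3} covers generic surfaces, non-spherical spheroids and round tori. On the other hand, there are convex surfaces arbitrarily close to a sphere for which the order $\lambda^{-1/2}$ is attained; see Remark~\ref{rem-ex}. When extremal arcs are present, we do not decide the finiteness for small masses, nor in the cases left between (a) and (b).

Shell interactions for Dirac operators were introduced for spheres in \cite{des} and for general surfaces in \cite{amv1,amv2}. For a critical interaction on a closed planar curve, the new essential spectrum is a single point \cite{bhop}, so the gap always contains infinitely many eigenvalues, counted with multiplicity. The same is true for a sphere \cite{bp}. The eigenvalues for a circle are described in \cite{bcf}. Recent work on essential spectrum created by critical shells includes \cite{bbhp} for bounded domains and \cite{bbm} for constant magnetic fields. Eigenvalues of zero order pseudodifferential operators near the ends of the essential spectrum are studied in \cite{roz}.

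Our reduction to $\Sigma$ uses an anticommutator which appears in \cite{amv2} and whose principal symbol was computed in \cite{bp}. As in Melin's inequality \cite{mel}, the behavior at $z_\pm$ depends on lower order symbols. The main point is that the subprincipal symbol turns out to be a derivative of the principal one. It can therefore be absorbed, however degenerate the maximum of $|\kappa_1-\kappa_2|$ may be.

\section{Reduction to the surface}\label{sec-red}

\subsection{Symmetries}

Changing the sign of $u$ in $\Omega_-$ transforms \eqref{eq-tc} into the same condition for $(-\eta,-\tau)$, because $\eta^2-\tau^2=4$. The matrix $\big(\begin{smallmatrix}0&I_2\\-I_2&0\end{smallmatrix}\big)$ anticommutes with $\alpha_j$ and $\beta$, so it conjugates $H_{\eta,\tau}$ to $-H_{-\eta,\tau}$. This gives the well-known unitary equivalences
\[
H_{\eta,\tau}\cong H_{-\eta,-\tau},\qquad H_{\eta,\tau}\cong-H_{\eta,-\tau}.
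\]
It is therefore enough to study $\cN_+$ under the assumptions $\eta>0$ and $z_+<m$. Note that $\eta\pm\tau>0$ and $z_+>-m$.

\subsection{Boundary integral operators}

We write $\Psi^p$ for the classical pseudodifferential operators of order $p$ on $\Sigma$. For $z\in(-m,m)$ put $k=\sqrt{m^2-z^2}$ and $r=|x-y|$. Let $S_k$ and $F_k$ be the operators on $\Sigma$ with the kernels
\[
\frac{e^{-kr}}{4\pi r}\qquad\text{and}\qquad\frac{e^{-kr}(1+kr)}{4\pi r^3}\,i\sigma\cdot(x-y),
\]
the second one in the sense of the principal value. Set
\[
C_z:=\begin{pmatrix}(z+m)S_k&F_k\\F_k&(z-m)S_k\end{pmatrix},\qquad
\Phi_z\psi:=(D-z)^{-1}(\psi\,\delta_\Sigma),\qquad \sfn:=\alpha\cdot\nu .
\]
We use the following standard facts; see \cite{amv2,bh,ben,bp}.

The operator $C_z\in\Psi^0$ is symmetric and satisfies $(C_z\sfn)^2=-1/4$. The map $\Phi_z:H^{-1/2}(\Sigma)\to L^2(\RR^3)$ is bounded and injective. Its range consists of all $L^2$ solutions of $Du=zu$ in $\RR^3\setminus\Sigma$, and the traces of $\Phi_z\psi$ are $C_z\psi\mp\frac i2\sfn\psi$. Hence
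\begin{equation}\label{eq-bs}
\ker(H-z)=\big\{\Phi_z\psi:\ \psi\in H^{-1/2},\ \psi+(\eta+\tau\beta)C_z\psi=0\big\}.
\end{equation}
Finally, the resolvent identity gives
\begin{equation}\label{eq-res}
C_{z'}-C_z=(z'-z)\,\Phi_{z'}^*\Phi_z .
\end{equation}

Let $N:=\sigma\cdot\nu$, let $G$ be the positive square root of $\frac12(\eta+\tau\beta)$, and let $\iota u:=(u,Nu)$ for $u:\Sigma\to\CC^2$. Our basic object is the compression
\begin{equation}\label{eq-T}
T_z:=\iota^*GC_zG\iota=c_1S_k+c_2NS_kN+Z_k,\qquad Z_k:=NF_k+F_kN,
\end{equation}
where $c_1=\frac12(\eta+\tau)(z+m)$ and $c_2=\frac12(\eta-\tau)(z-m)$. Put
\[
\zeta:=c_1+c_2=\eta z+\tau m,\qquad \mu:=c_1-c_2>0 .
\]
Then $\mu^2=\zeta^2+4k^2$, and $\zeta=A/2$ for $z=z_+$. Since $Z_k$ commutes with $N$, the blocks of $T_z$ with respect to $E_+\oplus E_-$ are
\begin{equation}\label{eq-blocks}
\Pi_\pm T_z\Pi_\pm=\Pi_\pm(\zeta S_k+Z_k)\Pi_\pm,\qquad
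\Pi_\pm T_z\Pi_\mp=\mu\,\Pi_\pm S_k\Pi_\mp .
\end{equation}
As shown in \cite{bp}, and again in Appendix~\ref{app}, one has $T_z\in\Psi^{-1}$, with the principal symbol
\begin{equation}\label{eq-princ}
\frac{\zeta|\xi|^2\mp g(\xi)}{2|\xi|^3}\quad\text{on }E_\pm .
\end{equation}
This symbol is strictly positive for $z>z_+$.

\begin{lemma}\label{lem-ker}
For $z\in(z_+,m)$ one has $\dim\ker(H-z)=\dim\ker T_z$.
\end{lemma}

\begin{proof}
Put $X:=2GC_zG$. By \eqref{eq-bs} with $\psi=Gf$, we have to find the dimension of $\ker(X+1)$ in $H^{-1/2}$. We first work with arbitrary distributions.

Criticality gives $G\sfn G=\sfn$. Hence $X\sfn X=-\sfn$, that is, $X^{-1}=-\sfn X\sfn$. The operator
\[
P:=X-X^{-1}=X+\sfn X\sfn
\]
commutes with $\sfn$. Its kernel is $\ker(X+1)\oplus\ker(X-1)$, and $\sfn$ exchanges the two summands. So $1+\sfn$ maps $\ker(X+1)$ bijectively onto $\ker P\cap\ker(\sfn-1)$, with the inverse $\frac12(1-X)$.

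Now $\ker(\sfn-1)$ is the range of $\iota$, and $\iota\iota^*=1+\sfn$. Therefore
\[
P\iota=(1+\sfn)X\iota=2\iota T_z,\qquad \ker P\cap\ker(\sfn-1)=\iota(\ker T_z).
\]
Since $T_z$ is elliptic, all these kernels consist of smooth functions.
\end{proof}

\subsection{Counting functions}

Let $t_z(u):=\langle T_zu,u\rangle$. This is a bounded form on $H^{-1/2}(\Sigma,\CC^2)$. By \eqref{eq-res} it depends smoothly on $z$ in the norm topology, and
\[
\partial_zt_z(u)=\|\Phi_zG\iota u\|^2>0\qquad\text{for }u\ne0 .
\]
For $z>z_+$, G\aa rding's inequality shows that $t_z$ is a coercive form plus a compact one. Hence $\ind t_z<\infty$. The min-max values of $t_z$ are continuous and non-decreasing in $z$, and they increase strictly while they are non-positive. By Lemma~\ref{lem-ker}, for $z_+<z<z'<m$ the number of eigenvalues of $H$ in $(z,z']$ equals $\ind t_z-\ind t_{z'}$. Letting $z'\to m$ we obtain
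\begin{equation}\label{eq-count}
\cN_+(\lambda)=\ind t_{z_++\lambda}-n_0,\qquad 0<\lambda<m-z_+,
\end{equation}
with an integer $n_0\ge0$ independent of $\lambda$. In particular, the eigenvalues do not accumulate at $m$.

\section{The effective operator}\label{sec-eff}

From now on $k$ and $\mu$ are taken at $z=z_+$. Set
\[
\ell_\pm(v):=\int_\Sigma q_\pm(\nabla v),\qquad \ell(w):=\ell_+(w_+)+\ell_-(w_-),
\]
and let $L_\pm$ be the differential operators on $E_\pm$ associated with $\ell_\pm$. The operator
\[
\Lambda:=\sqrt2\,(1+\nabla^*\nabla)^{3/4}
\]
preserves the splitting $E_+\oplus E_-$ and maps $H^1$ isomorphically onto $H^{-1/2}$. The next proposition is proved in Appendix~\ref{app}.

\begin{prop}\label{prop-symb}
There are operators $B_\pm,R\in\Psi^1$ and $U_\pm\in\Psi^0$, depending only on $\Sigma$, such that
\[
\Lambda T_{z_+}\Lambda=\begin{pmatrix}L_++B_++k^2U_+&\mu R\\ \mu R^*&L_-+B_-+k^2U_-\end{pmatrix}\mod\Psi^{-1}.
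\]
The operators $B_\pm$ and $U_\pm$ are symmetric. The principal symbols $b_\pm$, $\varrho$, $u_\pm$ of $B_\pm$, $R$, $U_\pm$ satisfy
\[
|b_\pm|^2\le Cq_\pm,\qquad |\varrho|=\tfrac12|W\xi|,\qquad u_\pm=-\frac A4\pm\frac{3g(\xi)}{2|\xi|^2}.
\]
Furthermore, $\Lambda(\partial_zT_z)\Lambda\in\Psi^2$ has the principal symbol $\eta|\xi|^2$.
\end{prop}

The bound for $b_\pm$ enters through the following lemma.

\begin{lemma}\label{lem-fp}
Let $B\in\Psi^1$ act on $E_\pm$, and let its principal symbol satisfy $|b|^2\le Cq_\pm$. Then $\|Bv\|^2\le C_1\big(\ell_\pm(v)+\|v\|^2\big)$ for all $v\in H^1$.
\end{lemma}

\begin{proof}
For a smooth function $\chi$, the commutator $[B,\chi]$ is bounded and $\ell_\pm(\chi v)\le C(\ell_\pm(v)+\|v\|^2)$. So we may assume that $v$ is supported in a small chart over which the bundle is trivial. Let $q$ be $q_\pm$ multiplied by a non-negative cutoff equal to $1$ near the support of $v$.

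Modulo bounded operators, $B$ acts on $v$ as $b_1^w+ib_2^w$, where $b_j$ are real symbols of order one with $b_j^2\le Cq$, and $w$ indicates the Weyl quantization. The operator $(b_j^w)^2-(b_j^2)^w$ is bounded. The Fefferman--Phong inequality (\cite{fp}, \cite[Section~18.6]{hor}) states that the Weyl quantization of a non-negative symbol in $S^2_{1,0}$ is bounded from below in $L^2$. Applied to $Cq-b_j^2$, it gives
\[
\|b_j^wv\|^2\le C\langle q^wv,v\rangle+C\|v\|^2 .
\]
Finally, $\langle q^wv,v\rangle=\int q(\dd v)\,\dd x+O(\|v\|^2)\le C\big(\ell_\pm(v)+\|v\|^2\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\eps\in(0,1/4)$. Below, $C$ depends only on $\Sigma$ and $\eps$, while $C'$ may also depend on $m,\eta,\tau$.

\smallskip
{\sc Step 1: decoupling.} Put
\[
\cL=\diag(L_\pm+B_\pm),\quad \cU=\diag(U_\pm),\quad
\cR=\begin{pmatrix}0&R\\R^*&0\end{pmatrix},
\]
and
\[
Y:=-A^{-1}(1+\nabla^*\nabla)^{-1}\cR\in\Psi^{-1},\qquad J:=\Lambda(1+\mu Y).
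\]
By Proposition~\ref{prop-symb},
\[
J^*T_{z_+}J=\cL+\mu\cR_1+\mu^2\cR_2+k^2\cU\mod\Psi^{-1},
\]
where
\[
\cR_1=\cR+\cL Y+Y^*\cL,\qquad \cR_2=\cR Y+Y^*\cR+Y^*\cL Y .
\]
Since $q_++q_-=A|\xi|^2$, the first order symbol of $\cR_1$ vanishes, so $\cR_1$ is bounded. The operator $\cR_2\in\Psi^0$ is diagonal, with the principal symbol
\[
-\frac{|W\xi|^2}{4A|\xi|^2}\Big(2-\frac{q_\mp(\xi)}{A|\xi|^2}\Big)\quad\text{on }E_\pm .
\]
As $\mu^2=4k^2+A^2/4$, we conclude that, modulo $\Psi^{-1}$,
\[
J^*T_{z_+}J=\cL+k^2(\cU+4\cR_2)+\text{an operator of norm at most }C(1+k).
\]
By Lemma~\ref{lem-fp}, $|\langle\cL w,w\rangle-\ell(w)|\le\eps\,\ell(w)+C\|w\|^2$.

\smallskip
{\sc Step 2: the potential.} Suppose that $q_\pm(\xi)=0$ for a unit vector $\xi$ at $x$. Then $x\in\Sigma_*$ and $\xi$ bisects the principal directions, so
\[
\pm g(\xi)=A/2,\qquad q_\mp(\xi)=A,\qquad |W\xi|^2=\tfrac12(\kappa_1^2+\kappa_2^2).
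\]
At such a point the principal symbol of $\cU+4\cR_2$ on $E_\pm$ equals
\[
\frac A2-\frac{\kappa_1^2+\kappa_2^2}{2A}=-\frac KA .
\]
Hence the principal symbol of $\cU+4\cR_2+K/A$ on $E_\pm$ can be written as $p_1+p_2$, where $p_1,p_2$ are smooth, real and homogeneous, $|p_1|\le\eps$, and $p_2$ is supported in $\{q_\pm>0\}$.

By G\aa rding's inequality, $p_1$ contributes at most $2\eps\|w\|^2+C\|w\|_{H^{-1/2}}^2$ to the modulus of the quadratic form. Modulo $\Psi^{-1}$, an operator with the symbol $p_2$ has the form $(1+\nabla^*\nabla)^{-1/2}B$, with $B$ as in Lemma~\ref{lem-fp}. So it contributes at most
\[
C\big(\ell(w)+\|w\|^2\big)^{1/2}\|w\|_{H^{-1}}+C\|w\|^2_{H^{-1/2}} .
\]
Combining this with Step~1 and with $C(1+k)\le\eps k^2+C$, we get
\begin{equation}\label{eq-st2}
\big|t_{z_+}(Jw)-h_{0,k^2K/A}(w)\big|\le2\eps\,\ell(w)+(3\eps k^2+C)\|w\|^2+C'\|w\|^2_{H^{-1/2}} .
\end{equation}

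\smallskip
{\sc Step 3: dependence on $\lambda$.} The smoothness of $t_z$ and the last assertion of Proposition~\ref{prop-symb} give
\[
\big|t_{z_++\lambda}(Jw)-t_{z_+}(Jw)-\eta\lambda\|\nabla w\|^2\big|\le C'\lambda\|w\|_{H^1}\|w\|+C'\lambda^2\|w\|_{H^1}^2 .
\]
For small $\lambda$, the right-hand side is at most $2\eps\eta\lambda\|\nabla w\|^2+\|w\|^2$.

\smallskip
{\sc Conclusion.} Let $\cV\subset H^1$ be the orthogonal complement of sufficiently many eigenfunctions of $\nabla^*\nabla$. On $\cV$ the last term of \eqref{eq-st2} is at most $\|w\|^2$, and $\|\mu Yw\|_{H^1}\le\frac12\|w\|_{H^1}$. Since $Y$ is compact, $J$ maps $\cV$ isomorphically onto a subspace of finite codimension in $H^{-1/2}$. For $w\in\cV$ and small $\lambda$ we have shown that
\[
\big|t_{z_++\lambda}(Jw)-h_{\eta\lambda,k^2K/A}(w)\big|\le2\eps\,h_{\eta\lambda,0}(w)+(3\eps k^2+C)\|w\|^2 .
\]
Therefore
\[
(1-2\eps)\,h_{\eta\lambda,\phi_+}(w)\le t_{z_++\lambda}(Jw)\le(1+2\eps)\,h_{\eta\lambda,\phi_-}(w),
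\]
where $\phi_\pm=k^2K/A\pm(c\,\eps k^2+C)$ and $c$ depends only on $\Sigma$. Restricting a form to a subspace of codimension $d$ changes its index by at most $d$. It remains to use \eqref{eq-count} and to rename $\eps$.
\end{proof}

\section{Finiteness of the discrete spectrum}\label{sec-fin}

\subsection{Boxes}

Put $\delta:=\frac12|\kappa_1-\kappa_2|$ and $V:=A/2-\delta\ge0$, so that $\Sigma_*=\{V=0\}$. On the open set $\{\delta>0\}$ these functions are smooth, and the form $g$ has the simple eigenvalues $\pm\delta$. Let $X_\pm$ be local unit vector fields with $g(X_\pm)=\mp\delta$. Then
\[
q_\pm(\xi)=2\delta\,\langle\xi,X_\pm\rangle^2+V|\xi|^2 .
\]
The extremal arcs are exactly the arcs of integral curves of $X_+$ or $X_-$ that lie in $\Sigma_*$.

The form $h_{\lambda,\phi}$ is a direct sum over the two signs. In the proofs below we treat one summand and omit the sign. A \emph{box} is a closed coordinate rectangle in a chart $(s,y)$ of $\{\delta>0\}$ in which $\partial_s=X$. Over a box we choose a unit section parallel along the lines $y=\mathrm{const}$, and we use it to identify sections with functions. With $\rho:=1/|\dd y|$, the area element is $\rho\,\dd s\,\dd y$, and
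\begin{equation}\label{eq-box}
q(\nabla w)=2\delta|w_s|^2+V|\nabla w|^2,\qquad
|\nabla w|^2=|w_s|^2+\rho^{-2}|w_y+a_1w_s+ia_2w|^2,
\end{equation}
where $a_1,a_2$ are smooth real functions.

\subsection{Two sufficient conditions}

\begin{prop}\label{prop-fin}
If $\Sigma$ has no extremal arc, or if $\phi<0$ on $\Sigma_*$, then $\ind h_{0,\phi}<\infty$.
\end{prop}

\begin{proof}
It is enough to find a compact set $\cK\subset\Sigma\setminus\Sigma_*$ and constants $c,C>0$ with
\begin{equation}\label{eq-coer}
h_{0,\phi}(w)\ge c\big(\ell(w)+\|w\|^2\big)-C\int_\cK|w|^2 .
\end{equation}
Indeed, $\ell(w)+\|w\|^2$ controls the $H^1$ norm of $w$ near $\cK$. By Rellich's theorem the last term is then compact relative to the first one, and the index is finite.

If $\phi<0$ on $\Sigma_*$, then $\phi\le-c$ near $\Sigma_*$ for some $c\in(0,1)$, and \eqref{eq-coer} follows.

Assume now that there is no extremal arc. Cover $\Sigma_*$ by the interiors of finitely many boxes, and let $Q$ be one of them. Given $\theta>0$, cut the $s$-interval of $Q$ into intervals $I_j$ of length at most $\theta$. Each segment $I_j\times\{y\}$ contains a point outside the closed set $\Sigma_*$. By compactness we can cut the $y$-interval into finitely many intervals $Y_l$, and find intervals $I_{jl}\subset I_j$ of positive length, such that the closed rectangles $I_{jl}\times Y_l$ do not meet $\Sigma_*$. For $y\in Y_l$ we use the elementary inequality
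\[
\int_{I_j}|w|^2\dd s\le2\theta^2\int_{I_j}|w_s|^2\dd s+2\frac{|I_j|}{|I_{jl}|}\int_{I_{jl}}|w|^2\dd s .
\]
Integrate in $y$, sum over $j$, $l$ and the boxes, and use \eqref{eq-box}. This gives
\[
\|w\|^2\le C\theta^2\ell(w)+C_\theta\int_{\cK_\theta}|w|^2,
\]
where $C$ is independent of $\theta$ and $\cK_\theta\subset\Sigma\setminus\Sigma_*$ is compact. Taking $\theta$ small, we obtain \eqref{eq-coer}.
\end{proof}

Since $h_{\lambda,\phi}\ge h_{0,\phi}$, Theorem~\ref{thm3} follows from Theorem~\ref{thm2} and Proposition~\ref{prop-fin}.

\section{Accumulation of eigenvalues for the model operator}\label{sec-acc}

\begin{prop}\label{prop-arc}
Let $x_0$ be an interior point of an extremal arc and $\mathcal O$ a neighborhood of $x_0$. There is $E_0>0$ such that, whenever $\phi\ge E_0$ on $\mathcal O$,
\[
\ind h_{\lambda,\phi}\ge\frac{|\log\lambda|}{\log4}-O(1),\qquad\lambda\to0+ .
\]
\end{prop}

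\begin{proof}
Choose the sign for which the arc is an integral curve of $X$. Take a box $[-a,a]\times[-b,b]\subset\mathcal O$ in which the arc is given by $y=0$. The function $V$ is smooth and non-negative and vanishes for $y=0$, so $V\le Cy^2$.

Fix non-zero functions $\chi\in C_c^\infty(-a,a)$ and $f\in C_c^\infty(1,2)$, and put
\[
w_j(s,y):=\chi(s)f(2^jy),\qquad 2^{1-j}\le b .
\]
These functions have disjoint supports. By \eqref{eq-box}, for $\lambda\le1$,
\[
h_{\lambda,\phi}(w_j)\le\big(C_1+C_1\lambda4^j-E_0\big)\|w_j\|^2,
\]
with $C_1$ independent of $j$, $\lambda$ and $\phi$. If $E_0>2C_1$, the form is negative definite on the span of the $w_j$ with $4^j\le1/\lambda$.
\end{proof}

Denote by $\overline n(\phi)$ and $\underline n(\phi)$ the upper and lower limits of $\sqrt\lambda\,\ind h_{\lambda,\phi}$ as $\lambda\to0+$.

\begin{prop}\label{prop-weyl}
For every continuous $\phi$ one has $\overline n(\phi)<\infty$, and
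\begin{align*}
\liminf_{E\to+\infty}\frac{\underline n(E\phi)}E&\ge\frac1{2\pi\sqrt A}\int_{\Sigma_*^\circ}\max\{\phi,0\},\\
\limsup_{E\to+\infty}\frac{\overline n(E\phi)}E&\le\frac1{2\pi\sqrt A}\int_{\Sigma_*}\max\{\phi,0\}.
\end{align*}
\end{prop}

\begin{proof}
We show that each of the two summands satisfies these bounds with the constant $1/(4\pi\sqrt A)$.

\smallskip
{\sc Step 1: one rectangle.} On a rectangle with sides $a$ and $b$, consider the form
\[
\int\big(A|w_s|^2+\lambda\rho^{-2}|w_y|^2-Ep|w|^2\big)\dd s\,\dd y,
\]
where $\rho>0$ and $p\in\RR$ are constants. Its index is the number of pairs $(i,j)$ with
\[
\frac{A\pi^2i^2}{a^2}+\frac{\lambda\pi^2j^2}{\rho^2b^2}<Ep,
\]
where $i,j\ge1$ for Dirichlet conditions and $i,j\ge0$ for Neumann conditions. After multiplication by $\sqrt\lambda$, this number converges as $\lambda\to0+$ to
\begin{equation}\label{eq-rect}
\frac{\rho b}{\pi}\sum_i\Big(Ep-\frac{A\pi^2i^2}{a^2}\Big)_+^{1/2}
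=\frac{\rho ab\,\max\{p,0\}}{4\pi\sqrt A}\,E+o(E),\qquad E\to+\infty .
\end{equation}

Fix $\theta\in(0,1)$. Let $Q$ be a sufficiently small sub-rectangle of a given box, assume that it meets $\Sigma_*$, and let $\rho_Q$ be the value of $\rho$ at its center. By \eqref{eq-box}, for all small $\lambda$,
\begin{equation}\label{eq-freeze}
\int_Q\big(q(\nabla w)+\lambda|\nabla w|^2\big)\ge(1-\theta)\int_Q\big(A|w_s|^2+\lambda\rho_Q^{-2}|w_y|^2\big)\rho_Q\,\dd s\,\dd y-\int_Q|w|^2 .
\end{equation}
If $Q\subset\Sigma_*$, then $V=0$ on $Q$. In this case the opposite inequality also holds, with $1+\theta$ in place of $1-\theta$ and with the sign of the last term reversed.

\smallskip
{\sc Step 2: lower bound.} Triangulate $\Sigma$ so finely that every triangle meeting $\Sigma_*$ lies in the interior of a box. Using coordinate grids inside these triangles, choose finitely many disjoint small rectangles in $\Sigma_*^\circ$ which cover it up to a set of area $\theta$. Impose Dirichlet conditions on their boundaries and replace $\phi$ by its minimum on each of them. Step~1 then bounds $\liminf E^{-1}\underline n(E\phi)$ from below by a Riemann sum. As $\theta\to0$ and the mesh tends to zero, this sum converges to the required integral.

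\smallskip
{\sc Step 3: upper bound.} Choose smooth real functions $\chi_0,\dots,\chi_p$ with $\sum\chi_i^2=1$ as follows. The support of $\chi_0$ does not meet $\Sigma_*$. For $i\ge1$, the support of $\chi_i$ lies in a thin neighborhood of one triangle meeting $\Sigma_*$, inside the corresponding box. The neighborhoods are so thin that their pairwise intersections have total area at most $\theta$. The IMS localization formula gives
\[
h_{\lambda,E\phi}(w)\ge\sum_i\Big(h_{\lambda,E\phi}(\chi_iw)-C\|\chi_iw\|^2\Big),
\]
with $C$ independent of $E$ and of $\lambda\le1$. So the index is at most the sum of the indices of the localized forms.

The term $i=0$ has a bounded index as $\lambda\to0$, since $q$ is elliptic on $\supp\chi_0$. For $i\ge1$, cut the box into a fine grid, discard the rectangles that do not meet $\supp\chi_i$, and impose Neumann conditions on the others. The rectangles that do not meet $\Sigma_*$ again contribute a bounded amount. On the remaining ones we use \eqref{eq-freeze} and \eqref{eq-rect}, with $\phi$ replaced by its maximum. This proves that $\overline n(E\phi)<\infty$.

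As the mesh tends to zero, the remaining rectangles lie in arbitrarily small neighborhoods of the compact set $\Sigma_*\cap\supp\chi_i$. Letting first $E\to+\infty$, then the mesh tend to zero, and finally $\theta\to0$, we obtain the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The bound $O(\lambda^{-1/2})$ follows from Theorem~\ref{thm2} and the finiteness of $\overline n$. As $m\to+\infty$, both $z_\pm$ lie in $(-m,m)$, and
\[
k^2=m^2-z_\pm^2=\frac{4m^2}{\eta^2}+O(m).
\]
For any $\eps>0$ and all large $m$, the potentials of Theorem~\ref{thm2} satisfy
\[
k^2\Big(\frac KA-2\eps\Big)\le\phi_-\le\phi_+\le k^2\Big(\frac KA+2\eps\Big).
\]
With $\eps$ small, (a) follows from Proposition~\ref{prop-fin} and (b) from Proposition~\ref{prop-arc}. For (c), apply Proposition~\ref{prop-weyl} with $E=k^2$ and $\phi=K/A\pm2\eps$, and let $\eps\to0$. The resulting coefficient is
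\[
\frac{1}{\sqrt{|\eta|}}\cdot\frac{4m^2}{\eta^2}\cdot\frac1{2\pi A^{3/2}}=c_0m^2 .\qedhere
\]
\end{proof}

\begin{rem}\label{rem-ex}
We justify the examples mentioned in the introduction.

(i) Among the $C^\infty$ embeddings of a given surface, those for which $\Sigma_*$ has diameter less than $1/j$ form an open set. This set is also dense. To see this, write $\Sigma$ as a graph near some $x_0\in\Sigma_*$. Add a small function, supported in a small disc and vanishing at $x_0$ together with its gradient, whose Hessian increases $|\kappa_1-\kappa_2|$ at $x_0$. The new set $\Sigma_*$ lies over this disc. Hence $\Sigma_*$ is a single point for a residual set of embeddings, and Theorem~\ref{thm3} applies to them.

(ii) On a non-spherical spheroid or a round torus, $\Sigma_*$ consists of finitely many parallels. These are lines of curvature, so there is no extremal arc.

(iii) Consider a surface of revolution whose principal curvature along the parallel of radius $t$ is $p(t)$. The other principal curvature is $p+tp'$. Modify one polar cap of the unit sphere by taking $p=1$ for $t\ge1/2$ and $tp'(t)=\theta\psi(t)$. Here $\psi\in C_c^\infty(0,1/2)$ satisfies $0\le\psi\le1$ and equals $1$ on an interval. For small $\theta>0$ we obtain a smooth surface with $K>0$ and $A=\theta$, and $\Sigma_*$ contains an open zone. By Theorem~\ref{thm4}(c), $\cN_\pm(\lambda)$ has the exact order $\lambda^{-1/2}$ for all large $m$.
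\end{rem}

\appendix

\section{Proof of Proposition~\ref{prop-symb}}\label{app}

The identity $(\sigma\cdot a)(\sigma\cdot b)=a\cdot b+i\sigma\cdot(a\times b)$ shows that $Z_k$ has the kernel
\[
\frac{e^{-kr}(1+kr)}{4\pi r^3}\,\omega(x,y),
\]
where
\[
\omega:=i(\nu_x+\nu_y)\cdot(x-y)-\sigma\cdot\big((\nu_x-\nu_y)\times(x-y)\big).
\]
The function $\omega$ is smooth and is $O(r^2)$.

Recall that a kernel $r^pa(x,y)$, with $p$ odd, $a$ smooth, $a=O(r^d)$ and $p+d\ge-1$, defines an operator in $\Psi^{-2-p-d}$. Its Weyl symbol in a chart is obtained by expanding the kernel at $(X+h/2,X-h/2)$ in homogeneous functions of $h$ and taking Fourier transforms in $h$; see \cite[Chapter~7, Section~11]{tay} and \cite[Chapter~18]{hor}. Even non-negative powers of $r$ give smoothing operators. Expanding the exponentials, we get
\begin{equation}\label{eq-exp}
S_k=S_0+k^2S',\qquad Z_k=Z_0+k^2Z'\mod\Psi^{-5},
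\end{equation}
where $S',Z'\in\Psi^{-3}$ have the kernels $r/(8\pi)$ and $-\omega/(8\pi r)$. In the same way, $\partial_kS_k$ and $\partial_kZ_k$ belong to $\Psi^{-3}$.

\subsection*{Kernels at a point}

Fix $x_0\in\Sigma$. After a rigid motion, $x_0=0$, $\nu(x_0)=(0,0,1)$, and $\Sigma$ is locally the graph of a function $f$ with $f(0)=0$ and $\nabla f(0)=0$. Let $f_3$ be the symmetric trilinear form of the third derivatives of $f$ at $0$. At $x_0$ one has
\begin{equation}\label{eq-cod}
W=-f''(0),\qquad \langle(\nabla_aW)b,c\rangle=-f_3(a,b,c).
\end{equation}
We trivialize $E_\pm$ by the sections $e_\pm=\Pi_\pm e_\pm^0/|\Pi_\pm e_\pm^0|$, where $e^0_\pm$ are unit vectors with $\sigma_3e_\pm^0=\pm e_\pm^0$. The derivatives of $e_\pm$ at $x_0$ are multiples of $e^0_\mp$, so the connection forms vanish at $x_0$. As usual, functions are identified with half-densities. The density factor is $1+O(|h|^2)$ at the points considered below.

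Let $x$ and $y$ be the points of $\Sigma$ over $h/2$ and $-h/2$. Taylor's formula gives
\begin{align*}
x-y&=\big(h,\tfrac1{24}f_3(h,h,h)\big)+O(|h|^5),\\
\nu_x-\nu_y&=(Wh,0)+O(|h|^3),\\
\nu_x+\nu_y&=\big(-\tfrac14f_3(h,h,\cdot)+O(|h|^4),\ 2+O(|h|^2)\big).
\end{align*}
Therefore $r=|h|(1+O(|h|^4))$ and
\[
\omega=g(h)\sigma_3-\tfrac i6f_3(h,h,h)+O(|h|^4).
\]
The matrix elements of $1$ and $\sigma_3$ between $e_\pm(x)$ and $e_\pm(y)$ are $1+O(|h|^2)$ and $\pm1+O(|h|^2)$ respectively. So the scalar kernels of $\Pi_\pm S_0\Pi_\pm$ and $\Pi_\pm Z_0\Pi_\pm$ at $X=0$ are
\[
\frac1{4\pi|h|}+O(|h|)\qquad\text{and}\qquad
\pm\frac{g(h)}{4\pi|h|^3}-\frac{if_3(h,h,h)}{24\pi|h|^3}+O(|h|).
\]

\subsection*{Symbols}

For $\xi\ne0$, the Fourier transform $\int e^{-ih\cdot\xi}(\cdot)\,\dd h$ in $\RR^2$ acts as follows:
\begin{gather*}
\frac1{|h|}\mapsto\frac{2\pi}{|\xi|},\qquad |h|\mapsto-\frac{2\pi}{|\xi|^3},\qquad
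\frac{h_jh_l}{|h|^3}\mapsto\frac{2\pi\,\xi_j^\perp\xi_l^\perp}{|\xi|^3},\\
\frac{g(h)}{|h|}\mapsto-\frac{6\pi g(\xi)}{|\xi|^5},\qquad
\frac{f_3(h,h,h)}{|h|^3}\mapsto-\frac{6\pi i\,f_3(\xi,\xi^\perp,\xi^\perp)}{|\xi|^5}.
\end{gather*}
The third formula follows from $\partial_j\partial_l|h|=\delta_{jl}|h|^{-1}-h_jh_l|h|^{-3}$. The last two follow from the first and the third by differentiation in $\xi$, using that $g$ is traceless.

Since $g(\xi^\perp)=-g(\xi)$, the first two terms of the Weyl symbol of $\Pi_\pm(\zeta S_0+Z_0)\Pi_\pm$ at $x_0$ are
\begin{equation}\label{eq-two}
\frac{\zeta|\xi|^2\mp g(\xi)}{2|\xi|^3}-\frac{f_3(\xi,\xi^\perp,\xi^\perp)}{4|\xi|^5}.
\end{equation}
The operators $S_0$ and $S'$ are scalar, so $\Pi_+S_0\Pi_-=\Pi_+[S_0,\Pi_-]\in\Psi^{-2}$ and $\Pi_+S'\Pi_-\in\Psi^{-4}$. The principal symbol of the first of these is $-i\,\sigma\cdot W\xi/(4|\xi|^3)$. Together with \eqref{eq-blocks} this proves \eqref{eq-princ}. Differentiating \eqref{eq-T} in $z$, we also see that $\partial_zT_z$ has the principal symbol $\eta/(2|\xi|)$, which gives the last assertion of the proposition.

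Now let $\zeta=A/2$ and define
\begin{gather*}
B_\pm:=\Lambda\Pi_\pm(\zeta S_0+Z_0)\Pi_\pm\Lambda-L_\pm,\qquad
U_\pm:=\Lambda\Pi_\pm(\zeta S'+Z')\Pi_\pm\Lambda,\\
R:=\Lambda\Pi_+S_0\Pi_-\Lambda .
\end{gather*}
The asserted decomposition follows from \eqref{eq-blocks} and \eqref{eq-exp}. The principal symbol of $\Lambda^2$ is $2|\xi|^3$. Hence $B_\pm\in\Psi^1$, $|\varrho|=|W\xi|/2$, and
\[
u_\pm=2|\xi|^3\Big(-\frac{\zeta}{4|\xi|^3}\pm\frac{3g(\xi)}{4|\xi|^5}\Big)=-\frac A4\pm\frac{3g(\xi)}{2|\xi|^2}.
\]

It remains to estimate $b_\pm$. Since the connection forms vanish at $x_0$, the second terms of the Weyl symbols of $L_\pm$ and of $\nabla^*\nabla$ vanish there. The same is then true for $\Lambda$, by the composition formula applied to $\Lambda^4=4(1+\nabla^*\nabla)^3$. In a symmetric product $\Lambda T\Lambda$ of scalar operators the Poisson bracket terms cancel. So \eqref{eq-two} and \eqref{eq-cod} yield
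\[
b_\pm(x_0,\xi)=-\frac{f_3(\xi,\xi^\perp,\xi^\perp)}{2|\xi|^2}
=\frac{\langle(\nabla_{\xi^\perp}W)\xi,\xi^\perp\rangle}{2|\xi|^2}
=\mp\frac{(\nabla_{\xi^\perp}q_\pm)(\xi)}{2|\xi|^2}.
\]
For $|\xi|=1$, the last numerator is the derivative of $q_\pm$, viewed as a function on the unit circle bundle of $\Sigma$, along the horizontal lift of $\xi^\perp$. A non-negative smooth function $q$ on a compact manifold satisfies $|\dd q|^2\le Cq$. Hence $|b_\pm|^2\le Cq_\pm$ for $|\xi|=1$, and then for all $\xi$ by homogeneity. \qed

\begin{thebibliography}{99}

\bibitem{amv1} N.~Arrizabalaga, A.~Mas, L.~Vega: \emph{Shell interactions for Dirac operators.} J. Math. Pures Appl. 102 (2014) 617--639.

\bibitem{amv2} N.~Arrizabalaga, A.~Mas, L.~Vega: \emph{Shell interactions for Dirac operators: on the point spectrum and the confinement.} SIAM J. Math. Anal. 47 (2015) 1044--1069.

\bibitem{bbhp} J.~Behrndt, B.~Benhellal, M.~Holzmann, K.~Pankrashkin: \emph{Essential spectrum of singularly perturbed Dirac operators on bounded domains.} Preprint arXiv:2611.17994.

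\bibitem{behl} J.~Behrndt, P.~Exner, M.~Holzmann, V.~Lotoreichik: \emph{On Dirac operators in $\RR^3$ with electrostatic and Lorentz scalar $\delta$-shell interactions.} Quantum Stud. Math. Found. 6 (2019) 295--314.

\bibitem{bh} J.~Behrndt, M.~Holzmann: \emph{On Dirac operators with electrostatic $\delta$-shell interactions of critical strength.} J. Spectr. Theory 10 (2020) 147--184.

\bibitem{bhop} J.~Behrndt, M.~Holzmann, T.~Ourmi\`eres-Bonafos, K.~Pankrashkin: \emph{Two-dimensional Dirac operators with singular interactions supported on closed curves.} J. Funct. Anal. 279 (2020) 108700.

\bibitem{ben} B.~Benhellal: \emph{Spectral properties of the Dirac operator coupled with $\delta$-shell interactions.} Lett. Math. Phys. 112 (2022) 52.

\bibitem{bbm} B.~Benhellal, V.~Bruneau, P.~Miranda: \emph{The Landau--Dirac operator with shell interactions: self-adjointness and clustering.} Preprint arXiv:2608.20665.

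\bibitem{bp} B.~Benhellal, K.~Pankrashkin: \emph{Curvature contribution to the essential spectrum of Dirac operators with critical shell interactions.} Pure Appl. Anal. 6 (2024); arXiv:2211.10264.

\bibitem{bcf} W.~Borrelli, P.~Carimati, D.~Fermi: \emph{On two-dimensional Dirac operators with critical delta-shell interactions.} Preprint arXiv:2601.23053.

\bibitem{des} J.~Dittrich, P.~Exner, P.~\v{S}eba: \emph{Dirac operators with a spherically symmetric $\delta$-shell interaction.} J. Math. Phys. 30 (1989) 2875--2882.

\bibitem{fp} C.~Fefferman, D.~H.~Phong: \emph{On positivity of pseudo-differential operators.} Proc. Nat. Acad. Sci. USA 75 (1978) 4673--4674.

\bibitem{hor} L.~H\"ormander: \emph{The analysis of linear partial differential operators III.} Springer, 1985.

\bibitem{mel} A.~Melin: \emph{Lower bounds for pseudo-differential operators.} Ark. Mat. 9 (1971) 117--140.

\bibitem{obv} T.~Ourmi\`eres-Bonafos, L.~Vega: \emph{A strategy for self-adjointness of Dirac operators: applications to the MIT bag model and $\delta$-shell interactions.} Publ. Mat. 62 (2018) 397--437.

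\bibitem{roz} G.~Rozenblum: \emph{Discrete spectrum of zero order pseudodifferential operators.} Opuscula Math. 43 (2023); arXiv:2112.05733.

\bibitem{tay} M.~E.~Taylor: \emph{Partial differential equations II.} Second edition, Springer, 2011.

\end{thebibliography}

\end{document}
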